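# Bribing for Peace: Short Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Lu and Riis show that a take-it-or-leave-it bribe offered before an all-pay auction can implement peace but can never secure it. We prove the impossibility theorem in two steps, using one explicit auction equilibrium that is verified directly. Two more elementary lemmas determine all the bribes that implement peace. Neither proof uses a characterization of auction equilibria, their uniqueness, or their comparative statics. We also show that the original implementability formula needs a positive part, and that the impossibility can fail when the briber's highest valuation has positive probability.

## 1 Introduction

A party facing a costly contest may prefer to pay its rival to stay out. Can such a payment keep the peace whatever each side expects to follow a deviation? Lu, Lu and Riis (2021), henceforth LLR, study this question when valuations are private and the contest is an all-pay auction. Their main theorem (Theorem 1) says that it cannot: peace is not *securable*. Its companion (Theorem 2) describes when peace is *implementable*, that is, sustained by at least one system of beliefs.

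We give self-contained proofs of both results. The impossibility comes from a single comparison. Let $\bar v_1$ and $\bar v_2$ be the highest valuations of the briber and the receiver. In one continuation after rejection, the briber's bids stay below both numbers by a fixed margin. A secure bribe must therefore exceed $(\bar v_2-\bar v_1)^+$. But a receiver who takes the briber to be strongest accepts anything above that amount, so the briber can always pay a little less.

For implementability, we use an envelope inequality that holds in every auction equilibrium. Applied to the briber, it gives the smallest peaceful bribe. Applied to the receiver, it gives the largest. The deviation to a zero bribe, which takes three lemmas in LLR, needs no separate analysis.

Section 2 sets up the game and proves three lemmas. Section 3 states the theorems and compares them with the original statements. Section 4 concludes, and the Appendix proves the theorems. We do not treat LLR's second protocol, in which the proposer requests a payment.

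### 1.1 Related literature

The bribing protocol goes back to Eső and Schummer (2004), and the distinction between implementing and securing peace is due to Zheng (2019).

LLR's impossibility proof rests on Zheng's characterization of all equilibria of the auction, and on his result identifying the beliefs most and least favorable to a rejecting player. From these, LLR show that a secure bribe is unique, compute it, and deduce that the two supports are ordered. They then reach a contradiction with the rent of the briber's highest type. Ding (2026) simplifies one input. Ding solves the auction for arbitrary distributions, proves a stochastic-dominance theorem, and recovers from it Zheng's result on extreme beliefs and part of LLR's Lemma 10. This is the only earlier simplification we know of.

We keep two ideas from LLR: the briber's highest type earns a rent, and the briber can undercut by appearing strong. Our observation is that a lower bound from one continuation equilibrium is enough. The general solution of the auction, the ranking of beliefs, the identification of the secure bribe and the ordering of the supports can all be dropped.

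The equilibrium in Lemma 1 is known (Zheng 2019, Lemma 13). Its quantile form is a special case of Ding's formula, and its complete-information case is classical (Hillman and Riley 1989). Lemma 2 uses the envelope argument familiar from Myerson (1981). It is an inequality counterpart of the identity in LLR's Lemma 5, versions of which appear in Kirkegaard (2008) and Ding (2026). Lemma 3 is standard (see Amann and Leininger 1996). We prove all three.

## 2 The model

The valuations $v_1,v_2$ are private and independent. The prior $F_i$ is atomless with support $[\underline v_i,\bar v_i]$, where $0\le\underline v_i<\bar v_i$. Player 1 (he) offers a bribe $b\ge0$. If player 2 (she) accepts, the payoffs are $v_1-b$ and $b$. Otherwise they play an all-pay auction with fair tie-breaking.

A belief $\tilde F_i$ is any distribution on the support of $F_i$, and $\mathcal G(\tilde F_1,\tilde F_2)$ is the auction under these beliefs. A BNE is a pair of distributional strategies in which, with probability one, each bid is optimal for the type making it. Given a BNE, let $H_i$ be the distribution function of player $i$'s bid. Since a tie can be won by bidding slightly more, the supremum payoff of player $i$ with any valuation $v\ge0$ is

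$$U_i(v)=\sup_{\beta\ge0}\,\{vH_{-i}(\beta)-\beta\}.$$

Thus $U_i$ is convex, nondecreasing and 1-Lipschitz, with $U_i(0)=0$.

A *consistent reply* to $b$ under a belief $\tilde F_1$ consists of a set $R$ of rejecting types, a belief $\tilde F_2$, and a BNE of $\mathcal G(\tilde F_1,\tilde F_2)$ in which $U_2\ge b$ on $R$ and $U_2\le b$ for all other types. If $R$ has positive probability, $\tilde F_2$ must be $F_2$ conditioned on $R$. With $q$ the probability of acceptance, type $v$ of player 1 obtains

$$\pi_1(v)=q(v-b)+(1-q)U_1(v).$$

Note that $\pi_1(v)-v$ is nonpositive and nonincreasing.

In a perfect Bayesian equilibrium without conflict, all types offer the same bribe, since everyone prefers the smaller of two surely accepted bribes. Accordingly, a bribe $\bar b$ is *peaceful* if both of the following hold.

- **(P1)** For each $b\ne\bar b$, some belief and consistent reply give $\pi_1(v)\le v-\bar b$ for every type $v$.
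- **(P2)** For some belief $\tilde F_2$ and some BNE of $\mathcal G(F_1,\tilde F_2)$, we have $U_2(\bar v_2)\le\bar b$.

A peaceful bribe is *secure* if both conditions also hold with "every" in place of "some". Peace is *implementable* if a peaceful bribe exists, and *securable* if a secure one exists.

A peaceful bribe is *robust* if it can be supported by beliefs that pass the D1 criterion (Cho and Sobel 1990). After a deviation, D1 excludes a type if the continuations in which that type weakly gains form a proper subset of those in which some other type strictly gains.

### 2.1 Preliminaries

Let $F$ be a distribution with bounded support and $F(0)=0$, and let $F^{-1}$ be its quantile function. For $w>0$, define

$$J_F(c)=\int_c^1\frac{ds}{F^{-1}(s)},\qquad c(F,w)=\min\{c\in[0,1]:wJ_F(c)\le1\}.$$

The function $J_F$ is continuous, finite except possibly at $0$, and zero at $1$. So the minimum exists and is less than $1$.

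The impossibility theorem needs only the following lemma.

**Lemma 1.** *Let $c=c(F,w)$ and $k=1-wJ_F(c)$. The auction between a bidder with distribution $F$ and a bidder with known valuation $w$ has a BNE in which no bid exceeds $x=w(1-c)$, the known bidder earns $wc$, and the type $t=\min\operatorname{supp}F$ has supremum payoff $kt$.*

*Proof.* Minimality of $c$ gives $ck=0$. Represent the first bidder's type as $F^{-1}(s)$ with $s$ uniform on $(0,1)$, and let that type bid $w(s-c)^+$. Let the known bidder use the distribution function

$$K(\beta)=k+\int_0^\beta\frac{dy}{F^{-1}(c+y/w)},\qquad 0\le\beta\le x,$$

which satisfies $K(x)=k+wJ_F(c)=1$. Because $ck=0$, ties have probability zero. It therefore suffices to check that the prescribed bids maximize $vH_{-i}(\beta)-\beta$ on $[0,x]$.

For the known bidder, this function is the constant $w(c+\beta/w)-\beta=wc$. For type $F^{-1}(s)$, its slope is $F^{-1}(s)/F^{-1}(c+\beta/w)-1$ almost everywhere. This is nonnegative below $w(s-c)^+$ and nonpositive above it, as required. For type $t$ the slope is never positive, so the supremum payoff is $tK(0)=kt$. ∎

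The next two lemmas are used for implementability. They hold in every BNE of every $\mathcal G(\tilde F_1,\tilde F_2)$.

**Lemma 2.** *For each player $i$, each $t>0$ and each $w\ge0$,*

$$\frac{U_i(t)}{t}+\int_t^\infty\frac{\bigl(w\tilde F_i(v)-U_{-i}(w)\bigr)^+}{v^2}\,dv\le1.$$

*Proof.* Put $B(v)=vU_i'(v)-U_i(v)$, using the right derivative. Since $U_i$ is convex and $U_i(0)=0$, the function $B$ is nonnegative and nondecreasing.

Suppose that a bid $\beta$ is optimal for type $v$ and wins with probability $p$. The line $z\mapsto pz-\beta$ lies below $U_i$ and touches it at $v$. Hence $p\le U_i'(v)$ and $\beta\le B(v)$.

So almost all types up to $v$ bid at most $B(v)$, which gives $U_{-i}(w)\ge w\tilde F_i(v)-B(v)$. Therefore

$$\left(\frac{U_i(v)}{v}\right)'=\frac{B(v)}{v^2}\ge\frac{\bigl(w\tilde F_i(v)-U_{-i}(w)\bigr)^+}{v^2}.$$

Integrate from $t$ to infinity and use $U_i(v)/v\le1$. ∎

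We will evaluate the integral by Tonelli's theorem, which gives, for $c\in[0,1]$,

$$\int_0^\infty\frac{(F(v)-c)^+}{v^2}\,dv=\int_c^1\int_{F^{-1}(s)}^\infty\frac{dv}{v^2}\,ds=J_F(c).\tag{1}$$

**Lemma 3.** *If $0\le t_i\le\min\operatorname{supp}\tilde F_i$ for $i=1,2$, then $U_1(t_1)=0$ or $U_2(t_2)=0$.*

*Proof.* Let $\ell_i=\min\operatorname{supp}H_i$. If $U_i(t_i)>0$, almost every bid of player $i$ wins with probability at least $U_i(t_i)/\bar v_i$. Right-continuity then gives $H_{-i}(\ell_i)>0$. If this holds for both players, then $\ell_1=\ell_2$ and both make that bid with positive probability. Either would gain by bidding slightly more. ∎

## 3 The bribing model

We begin with security.

**Theorem 1** (LLR). *No bribe is secure.*

*Proof.* See Appendix A.1. ∎

The two security requirements pull against each other. A secure bribe must satisfy player 2 when she expects to be underestimated by an opponent of uncertain strength. Player 1 may instead expect a smaller offer to be read as proof that he is strongest. Player 2's best auction payoff is strictly lower in the second situation, and an offer inside the gap is a profitable deviation.

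**Remark 1.** The proof applies to any bounded priors such that $F_1$ has no atom at $0$ or $\bar v_1$ and the support of $F_2$ meets $(0,\bar v_2)$. A footnote in LLR claims the theorem for all priors with $F_1$ nondegenerate. That extension is false, because an atom at $\bar v_1$ can eliminate the highest type's rent. Appendix B gives a counterexample.

We turn to implementability. For $a\in[\underline v_2,\bar v_2]$, let $\mathcal I_2(a)=E[1/v_2\mid v_2\ge a]$, with $\mathcal I_2(\bar v_2)=1/\bar v_2$. Put

$$h(a)=a\bigl(1-\underline v_1\mathcal I_2(a)\bigr)^+,$$

with $h(0)=0$ if $\underline v_2=0$. For $a>0$, the function $\mathcal I_2$ is continuous and nonincreasing, and $0\le h(a)\le a$. Hence $h$ is continuous and nondecreasing, with $h(\bar v_2)=(\bar v_2-\underline v_1)^+$. Define

$$\bar c=c(F_1,\bar v_2),\qquad \pi^*=\max_{a\in[\underline v_2,\bar v_2]}F_2(a)\bigl(\underline v_1-h(a)\bigr)\ge0.$$

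**Theorem 2.** *A bribe $\bar b$ is peaceful if and only if $\bar v_2\bar c\le\bar b\le\underline v_1-\pi^*$. Thus peace is implementable exactly when*

$$\bar v_2\bar c+\pi^*\le\underline v_1.\tag{2}$$

*Every peaceful bribe is robust.*

*Proof.* See Appendix A.2. ∎

The number $h(a)$ is the price of buying off the types below $a$. Any higher offer does so under every belief. The weakest briber can therefore guarantee himself $\pi^*$, up to an arbitrarily small loss, while the strongest receiver can guarantee herself $\bar v_2\bar c$. Condition (2) says that $\underline v_1$ covers both claims.

**Remark 2.** If $\bar v_2\le\underline v_1$, then $h\equiv0$ and (2) becomes $\bar c=0$, which is the first case of LLR's Theorem 2. For $\bar v_2>\underline v_1$, LLR state (2) without the positive part in $h$. The two formulas agree when $\underline v_1\mathcal I_2(\underline v_2)\le1$, an inequality asserted in a footnote to their Lemma 11. That inequality can fail, and the positive part cannot be omitted in general.

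For example, let $v_1$ be uniform on $[10,20]$. Let $F_2$ spread the masses $0.9$, $0.09$ and $0.01$ uniformly over $[1,2]$, $[2,3]$ and $[3,11]$. Then $\bar v_2J_{F_1}(0)=1.1\ln2<1$, so $\bar c=0$ and the zero bribe is peaceful. Yet $\mathcal I_2(2)\ge0.3$. Without the positive part, the maximand at $a=2$ would be at least $0.9\,(10+4)>\underline v_1$, and the criterion would wrongly rule out peace.

## 4 Conclusion

Neither result about bribing requires solving the general all-pay auction. Security is a demand on all continuations, and two instances of one explicit equilibrium refute it. Implementability requires payoff bounds that hold in all continuations. These follow from the bidders' incentive constraints, and the same explicit equilibrium attains them.

## Appendix

## A Proofs for the bribing model

Throughout, $\delta_w$ denotes the point mass at $w$.

### A.1 Proof of Theorem 1

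Suppose that $\bar b$ is secure.

*Step 1: The bribe exceeds $(\bar v_2-\bar v_1)^+$.* Fix $w\in(\underline v_2,\bar v_2)$. After a rejection of $\bar b$, take the BNE of $\mathcal G(F_1,\delta_w)$ from Lemma 1. No bid exceeds $x=w(1-c)<\bar v_2$. Since $c<1$ and $F_1^{-1}(s)<\bar v_1$ for $s<1$, we also have

$$\frac{x}{\bar v_1}<w\int_c^1\frac{ds}{F_1^{-1}(s)}\le1.$$

Thus $x<\min\{\bar v_1,\bar v_2\}$, and security requires

$$\bar b\ge U_2(\bar v_2)\ge\bar v_2-x>(\bar v_2-\bar v_1)^+.$$

*Step 2: Any such bribe can be undercut.* Choose $b$ with $(\bar v_2-\bar v_1)^+<b<\bar b$. Let this offer be attributed to type $\bar v_1$, and its rejection to type $\bar v_2$. Lemma 1 with $F=\delta_{\bar v_1}$ and $w=\bar v_2$ has $c=(1-\bar v_1/\bar v_2)^+$. It gives a BNE in which every type of player 2 earns at most

$$U_2(\bar v_2)=(\bar v_2-\bar v_1)^+<b.$$

Acceptance by all types is therefore a consistent reply. It gives player 1 the payoff $v_1-b>v_1-\bar b$, contradicting security. ∎

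### A.2 Proof of Theorem 2

Write $m=\underline v_1$.

*Step 1: (P2) holds if and only if $\bar b\ge\bar v_2\bar c$.* Take any BNE of any $\mathcal G(F_1,\tilde F_2)$, and let $u=U_2(\bar v_2)$. Apply Lemma 2 with $i=1$ and $w=\bar v_2$, drop the first term, and let $t\downarrow0$. By (1), $\bar v_2J_{F_1}(u/\bar v_2)\le1$, so $u\ge\bar v_2\bar c$. Lemma 1 attains this bound under the belief $\delta_{\bar v_2}$.

*Step 2: (P1) implies $\bar b\le m-\pi^*$.* Fix $a\in[\underline v_2,\bar v_2]$ and $b>h(a)$. We claim that all types below $a$ accept $b$, under any belief and any consistent reply.

Otherwise $t=\inf R<a$. By continuity $U_2(t)\ge b>0$, so $t>0$. Since $U_2(v)/v$ is nondecreasing, all types above $t$ strictly prefer to reject. Hence $\tilde F_2$ is $F_2$ conditioned on $v_2\ge t$, and $J_{\tilde F_2}(0)=\mathcal I_2(t)$. Lemma 3 gives $U_1(m)=0$. Lemma 2 with $i=2$ and $w=m$, together with (1), now yields

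$$b\le U_2(t)\le t\bigl(1-m\mathcal I_2(t)\bigr)\le h(t)\le h(a).$$

This contradiction proves the claim.

If $h(a)<m$, then (P1) gives $m-\bar b\ge F_2(a)(m-b)$ for every $b\in(h(a),m)$ other than $\bar b$. Letting $b\downarrow h(a)$, we obtain

$$m-\bar b\ge F_2(a)\bigl(m-h(a)\bigr).$$

This also holds when $h(a)\ge m$, because offering zero guarantees a nonnegative payoff and so $m-\bar b\ge0$. Now maximize over $a$.

*Step 3: $\bar b\le m-\pi^*$ implies (P1).* Suppose first that $m>0$, and attach the belief $\delta_m$ to every $b\ne\bar b$. Since $\pi_1(v)-v$ is nonincreasing, it suffices to find a consistent reply with $\pi_1(m)\le\pi^*$.

If $b\ge h(\bar v_2)$, let all types accept, and use the BNE of $\mathcal G(\delta_m,\delta_{\bar v_2})$ from Lemma 1 with $w=\bar v_2$. This reply is consistent because $U_2(\bar v_2)=h(\bar v_2)$. It gives $\pi_1(m)=m-b\le m-h(\bar v_2)\le\pi^*$.

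If $b<h(\bar v_2)$, let $R=\{v:h(v)>b\}$ and $a=\inf R<\bar v_2$. Then $h(a)\ge b$, with equality unless all types reject. For $v>a$ we have $m\mathcal I_2(v)<1$, and letting $v\downarrow a$ gives $m\mathcal I_2(a)\le1$. Apply Lemma 1 to $F_2$ conditioned on $R$, with $w=m$. Here $c=0$ and $k=1-m\mathcal I_2(a)$, so

$$U_1(m)=0,\qquad U_2(a)=h(a).$$

Since $U_2$ is nondecreasing, the reply is consistent. As either $F_2(a)=0$ or $h(a)=b$, it gives

$$\pi_1(m)=F_2(a)(m-b)=F_2(a)\bigl(m-h(a)\bigr)\le\pi^*.$$

If $m=0$, then $\bar b=0$, and no reply makes a deviation profitable because $\pi_1(v)\le v$. Consistent replies exist by the same construction with $\bar v_1$ in place of $m$, including in the definition of $h$.

*Step 4: Robustness.* In every continuation, player 1's gain from deviating is nonincreasing in his type, and player 2's gain from rejecting is nondecreasing in hers. So D1 never excludes $\underline v_1$ or $\bar v_2$. These are the only types that carry weight in the off-path beliefs we chose, except when $m=0$. In that case no type of player 1 ever strictly gains, so none of his types is excluded. ∎

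## B A secure bribe when the highest type is an atom

Let $v_1\in\{5,6\}$ and $v_2\in\{8,9\}$, where each player's lower valuation has probability $1/5$. We show that $\bar b=3$ is secure. In every BNE player 1 bids at most $6$. Hence $U_2(v)\ge v-6$, and Lemma 3 gives $U_1(5)=0$.

*Player 1 cannot gain.* Type $9$ rejects every $b<3$, so such an offer gives $\pi_1(5)\le1$. An offer $b>3$ gives $\pi_1(5)=q(5-b)\le2$. Thus type $5$ never exceeds his peaceful payoff of $2$, and type $6$ gains no more than type $5$ does.

*Player 2 cannot gain.* Take any BNE of any $\mathcal G(F_1,\tilde F_2)$, and let $\ell$ be the lowest point in the support of type $6$'s bids. A bid that surely loses to type $6$ earns her at most $v_2/5<v_2-6$. So she does not bid below $\ell$.

If $U_1(6)>0$, then $H_2(\ell)>0$ as in Lemma 3, so she has an atom at $\ell$. Type $6$ then has no atom there, since he would rather bid slightly more. Her bid $\ell$ thus surely loses to him, a contradiction. Hence $U_1(6)=0$. Lemma 2 with $i=2$, $t=9$ and $w=6$ gives $U_2(9)/9+6/9\le1$, that is, $U_2(9)\le3$.

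Finally, the required continuations exist by Lemma 1. Use full rejection under $\delta_5$ for $b<3$, full acceptance with $\mathcal G(\delta_6,\delta_9)$ for $b>3$, and $\mathcal G(F_1,\delta_9)$ after a rejection of $\bar b$. ∎

## References

Amann, E., and W. Leininger (1996). Asymmetric all-pay auctions with incomplete information: The two-player case. *Games and Economic Behavior* 14, 1–18.

Cho, I.-K., and J. Sobel (1990). Strategic stability and uniqueness in signaling games. *Journal of Economic Theory* 50, 381–413.

Ding, Y. (2026). An explicit solution for the two-bidder all-pay auction with arbitrary type distributions. arXiv:2609.14041.

Eső, P., and J. Schummer (2004). Bribing and signaling in second price auctions. *Games and Economic Behavior* 47, 299–324.

Hillman, A. L., and J. G. Riley (1989). Politically contestable rents and transfers. *Economics and Politics* 1, 17–39.

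Kirkegaard, R. (2008). Comparative statics and welfare in heterogeneous all-pay auctions: Bribes, caps, and performance thresholds. *B.E. Journal of Theoretical Economics* 8(1).

Lu, J., Z. Lu, and C. Riis (2021). Peace through side payments. arXiv:2107.11575. Numbering follows the current version.

Myerson, R. B. (1981). Optimal auction design. *Mathematics of Operations Research* 6, 58–73.

Zheng, C. Z. (2019). Necessary and sufficient conditions for peace: Implementability versus security. *Journal of Economic Theory* 180, 135–166.
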